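\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{On Approximating Triangle Packing and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inapproximability of {\em triangle packing}, {\em $k$-dimensional matching} for small $k$, and {\em full sibling reconstruction}. Ashley et al.~\cite{A09} proved that triangle packing has no $(76/75-\eps)$-approximation unless RP$=$NP. Using the recently announced Unique Games Theorem, we raise the constant to $18/17$, even for graphs of maximum degree $6$. The reduction has no consistency gadgets. It builds a random regular set system over a long-code test and bounds the expected number of large packings. The method also gives the constants $9/8$, $6/5$ and $9/7$ for $4$-, $5$- and $6$-dimensional matching, and $37/36$ for sibling reconstruction. A second reduction, which uses H\aa stad's theorem in place of Unique Games, gives $52/51$ for triangle packing and $52/49$ for $3$-dimensional matching.
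\end{abstract}

\section{Introduction}

The problems in this paper ask for many disjoint sets, or for a cover by few sets, when every available set is small. Each has a constant-factor approximation, and for each the known lower bounds on the factor are very close to $1$. We first define the problems and then explain our interest in them.

\paragraph{Triangle Packing (TP)}
The input is an undirected graph. We seek a largest collection of pairwise node-disjoint triangles.

\paragraph{$k$-Dimensional Matching ($k$-DM)}
The input is a universe split into $k$ parts and a family of sets, each with one element in every part. We seek a largest subfamily of pairwise disjoint sets.

\paragraph{Full Sibling Reconstruction ($2$-ALLELE and $4$-ALLELE)~\cite{A09}}
Each of $n$ individuals has a pair of alleles at each of several loci. In $4$-ALLELE, a group of individuals is feasible if it shows at most four alleles at every locus. In $2$-ALLELE, it is feasible if at every locus the pairs can be ordered so that each of the two positions shows at most two alleles. We seek a cover of the individuals by the fewest feasible groups. The size of the largest feasible group is denoted by $a$.

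\subsection{Motivation}

TP arises in genome rearrangement, and the sibling problems arise in the study of kinship in wild populations; see~\cite{A09}. TP and $3$-DM are also common starting points for reductions, so their constants carry over to other problems.

Both have $(4/3+\eps)$-approximations~\cite{C13,FY14}. For large $k$, the best ratio for $k$-DM was recently shown to be $(1/4+o(1))k$~\cite{HM26,Hu26}, following~\cite{HSS,LST25}. Those lower bounds require $k$ to be large. For $k=3$, the known constants come from gadget reductions in which most of the instance serves only to keep the occurrences of a variable consistent. Our aim is to avoid that cost.

\section{Known Problems and Inequalities Used in the Reductions}

A problem is {\em $r$-inapproximable} if it has no polynomial-time approximation of ratio $r$. We call a distinguishing task {\em hard} if 3SAT has a randomized polynomial-time reduction to it with error probability at most $1/3$. A polynomial-time algorithm for a hard task would give NP$\subseteq$BPP, and hence RP$=$NP. Logarithms are natural, $0\log0=0$ and $0^0=1$.

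\paragraph{Unique Games (UG)}
An instance is a bipartite multigraph on $U\cup V$ with a permutation $\pi_e$ of $[R]$ on every edge $e=(u,v)$. A labeling $\alpha:U\cup V\to[R]$ satisfies $e$ if $\pi_e(\alpha(v))=\alpha(u)$. The value of the instance is the largest fraction of edges satisfied by a labeling. The following statement was conjectured by Khot~\cite{K02} and is the main theorem of the preprint~\cite{O26}.

\begin{quote}
{\bf Unique Games Theorem.} For every $\eta>0$ there is an $R$ such that it is NP-hard to distinguish instances of value at least $1-\eta$ ({\em yes-instances}) from instances of value at most $\eta$ ({\em no-instances}).
\end{quote}

We use it as a black box and mark the results that depend on it. We may assume that all nodes of $U$ have the same degree. Indeed, if there are $m$ edges, replace each $u$ by $\deg(u)$ copies, and give each copy $\lceil m/\eta\rceil$ edges by running cyclically through the edges of $u$. This changes the value by at most $\eta$.

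\paragraph{$3$-LIN-$2$}
An instance is a list of equations modulo $2$, each in three distinct variables. H\aa stad~\cite{H01} proved that, for every $\eps>0$, it is NP-hard to distinguish lists in which a fraction $1-\eps$ can be satisfied from lists in which at most a fraction $1/2+\eps$ can.

\paragraph{Hypercontractivity}
Give $\{0,1\}^R$ the product measure in which a bit is $1$ with probability $1/k$, and write $F=\sum_S\hat F(S)\chi_S$ in its orthonormal Fourier basis. Let $T_\rho F(x)$ be the mean of $F$ after each bit of $x$ is resampled with probability $1-\rho$. Thus $T_\rho\chi_S=\rho^{|S|}\chi_S$. For $q>2$ and $0\le\rho\le(q-1)^{-1/2}k^{1/q-1/2}$ we have $\|T_\rho F\|_q\le\|F\|_2$~\cite[Chapter~10]{OD14}. In particular, for every $\rho<1$ this holds for some $q\in(2,3]$ that does not depend on $R$.

\paragraph{Binomial estimates}
Let $H(p)=-p\log p-(1-p)\log(1-p)$. If $pM$ is an integer, then
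\begin{equation}\label{binom}
\frac{e^{MH(p)}}{M+1}\le\binom{M}{pM}\le e^{MH(p)}.
\end{equation}
So $M$ independent coins of bias $p$ show exactly $pM$ heads with probability at least $1/(M+1)$. This gives the following {\em comparison principle}. The mean of a non-negative function of a uniformly random $pM$-subset of $[M]$ is at most $M+1$ times its mean when the points are chosen independently with probability $p$.

\subsection{Results and Techniques}

Table~\ref{results} lists our bounds beside the best earlier ones known to us.

\begin{table}[h]
\centering
\begin{tabular}{||l||c||c|c|c||}
\hline
Problem & Earlier $r$ & New $r$ & Reduction from & Theorem\\
\hline\hline
TP & $76/75\approx1.013$ \cite{A09} & $18/17\approx1.058$ & UG & \ref{main}\\
 & & $52/51\approx1.019$ & $3$-LIN-$2$ & \ref{lin}\\
\hline
$3$-DM & $95/94$ \cite{CC06} & $52/49\approx1.061$ & $3$-LIN-$2$ & \ref{lin}\\
$4$-DM & $48/47$ \cite{CC06} & $9/8$ & UG & \ref{kdm}\\
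$5$-DM & $30/29$ \cite{HSS} & $6/5$ & UG & \ref{kdm}\\
$6$-DM & $23/22$ \cite{HSS} & $9/7$ & UG & \ref{kdm}\\
\hline
$\{2,4\}$-ALLELE, $a=3$ & $153/152$ \cite{A09} & $37/36$ & UG, via TP & \ref{sib}\\
\hline
\end{tabular}
\caption{\label{results}Each entry $r$ means $(r-\eps)$-inapproximability for every $\eps>0$. The new bounds and those of~\cite{A09} assume RP$\ne$NP. Those of~\cite{CC06,HSS} assume only P$\ne$NP.}
\end{table}

\paragraph{Triangle packing and $k$-DM from UG}
The reductions of~\cite{A09,CC06} use the amplifiers of Berman and Karpinski~\cite{BK99}, which guarantee that any solution can be made consistent without loss. We never make a solution consistent. Instead we show that, starting from a no-instance, a large packing is about as unlikely as it is in a purely random regular set system. The main observation is that one exponent, $(k-1)/k$, does two jobs. It cancels all entropy terms in the count, and it is the exponent of the Gaussian Brascamp--Lieb inequality for the $k$ directions of a regular simplex.

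Several ingredients come from earlier work. The long-code reduction and its decoding follow Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}. We prove the low-influence Brascamp--Lieb inequality by the induction of De, Mossel and Neeman~\cite{DMN}, with a Hessian condition of the kind studied by Ledoux~\cite{L14}. Random degree reduction followed by a union bound is used by Trevisan~\cite{T01} and, more recently, in~\cite{B26,HM26,LST25}, all for large degree. Matchings in random regular hypergraphs were counted by Cooper, Frieze, Molloy and Reed~\cite{CFMR}. Sharpening a first-moment bound through local optimality goes back at least to McKay~\cite{M87}, and we do it with the random ordering familiar from the Caro--Wei bound.

\paragraph{$3$-DM and triangle packing from $3$-LIN-$2$}
As is customary, an equation is represented by its four satisfying assignments. We connect the occurrences of each variable by a single random matching and again count solutions.

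\paragraph{Sibling reconstruction}
Here we apply a labeling from~\cite{A09} to our graphs.

\section{Inapproximability of Triangle Packing}\label{sec-main}

The following is our main result. It uses the Unique Games Theorem.

\begin{Theorem}\label{main}
For every $\eps>0$ it is hard to distinguish $n$-node graphs with at least $(1-\eps)\frac n3$ disjoint triangles from those with fewer than $\frac{17}{18}\cdot\frac n3$. This holds even if the maximum degree is at most $6$ and every edge lies in exactly one triangle. Hence TP is $(18/17-\eps)$-inapproximable unless RP$=$NP.
\end{Theorem}

The proof occupies this section. We give a plan, then an informal account of the numbers, and then the details.

\step{Plan of the proof.}
\begin{description}
\item[(A)] We turn a UG instance into a {\em template}, which is a list of $k$-tuples of {\em types}.
\item[(B)] We turn the template into a random system of $n$ sets on $n$ elements. For a yes-instance it has an almost perfect packing.
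\item[(C)] For a no-instance we bound the expected number of packings of each size.
\item[(D)] We sharpen the bound by discounting packings in which one set can be exchanged for another.
\end{description}
The theorem needs only $k=3$. We carry out (A)--(C) for any fixed $k\ge3$, for use in Section~\ref{sec-kdm}.

\step{An informal account of the calculation.}
Consider a random system of $n$ triples in which each of $n$ elements lies in three triples. The expected number of packings with $xn$ triples is roughly
\[
\exp\Big(n\big[-x\log x+2(1-x)\log(1-x)-(1-3x)\log(1-3x)\big]\Big).
\]
This is exponentially small at $x=\frac{18}{19}\cdot\frac13$. Steps (A)--(C) show that the same bound holds for no-instances, which already gives the ratio $19/18$. At $x=\frac{17}{18}\cdot\frac13$ the bracket is about $0.00634$. Step (D) lowers it by about $0.00644$, which makes it negative.

\step{The function that governs the count.}
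Fix $t>1$ and put $c=(k-1)/k$. For $p_1,\dots,p_k\in[0,1]$ define
\[
W(p_1,\dots,p_k)=\prod_{i}(1-p_i)^c+t\sum_i p_i^c\prod_{j\ne i}(1-p_j)^c,
\qquad
w=\max_{0\le x\le1}W(x,\dots,x).
\]
The function $W$ is concave in each variable separately. Also $0\le W\le1+kt$ and $w\ge1$.

\begin{Lemma}\label{wmax}
If $r>0$ and $r+(k-1)tr^k\le t$, then $w\le t\big/\big(r(1+r^k)^{k-2}\big)$.
\end{Lemma}

\begin{proof}
At $x=1$ the value is $0$. For $x=y^k/(1+y^k)$ with $y\ge0$,
\[
W(x,\dots,x)=\frac{1+kty^{k-1}}{(1+y^k)^{k-1}}.
\]
For $y>0$ the derivative has the sign of $t-y-(k-1)ty^k$. So the maximum is at the unique positive root $y$ of this expression, and $y\ge r$. At the root we have $1+kty^{k-1}=t(1+y^k)/y$. Thus $w=t/(y(1+y^k)^{k-2})$, and this expression decreases in $y$.
\end{proof}

Let $X_1,\dots,X_k\in\{0,1\}^R$ be the rows of a random $k\times R$ matrix whose columns are independent, each with a single $1$ in a uniformly random position. Each row has the product distribution with bias $1/k$. For $0<\rho<1$ put
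\[
I_j(F)=\sum_{S\ni j}\rho^{|S|}\hat F(S)^2 .
\]
This is a convex function of $F$. If $F$ takes values in $[0,1]$, then $I_j(F)\le1$ and $\sum_jI_j(F)\le\max_d d\rho^d\le1/(1-\rho)$.

\begin{Lemma}\label{lowinf}
For all $\eps>0$ and $0<\rho<1$ there is $\tau>0$, independent of $R$, with the following property. If $F:\{0,1\}^R\to[0,1]$ has $I_j(F)\le\tau$ for all $j$, and $Z=T_\rho F$, then
\[
\E\,W(Z(X_1),\dots,Z(X_k))\le w+\eps .
\]
\end{Lemma}

\begin{proof}
Obtain $\widetilde W$ from $W$ by replacing each base $p_i$ by $p_i+\zeta$ and each base $1-p_i$ by $1-p_i+\zeta$. Fix $\zeta>0$ so small that $W\le\widetilde W\le W+\eps/2$ on $[0,1]^k$. The third derivatives of $\widetilde W$ are bounded on this cube. Moreover, $\widetilde W$ is a positive combination of products $J=\prod_ia_i^c$, where $a_i$ is $p_i+\zeta$ or $1-p_i+\zeta$.

Let $Z_j(x)$ be the mean of $Z$ given the first $j$ bits of $x$, and let $D_j=Z_j-Z_{j-1}$. Condition on the first $j-1$ columns of the matrix. Then $D_j(X_i)=b_i\xi_i$, where $b_i$ is fixed and $\xi_i=X_{i,j}-1/k$. We have
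\[
\E\xi_i=0,\qquad \E\xi_i^2=c/k,\qquad \E\xi_i\xi_l=-1/k^2\quad(i\ne l).
\]
Expand $J$ at the point $(Z_{j-1}(X_i))_i$ with increments $b_i\xi_i$. The linear term has mean $0$. Put $y_i=\pm b_i/a_i$, with the sign that $p_i$ has in $a_i$. Since $c-1=-1/k$, the quadratic term has mean
\[
\frac J2\Big[c(c-1)\frac ck\sum_iy_i^2-\frac{c^2}{k^2}\sum_{i\ne l}y_iy_l\Big]
=-\frac{c^2J}{2k^2}\Big(\sum_iy_i\Big)^2\le0 .
\]
We apply Taylor's theorem and sum over $j$. As $Z_0$ is constant and $Z_R=Z$, we obtain
\[
\E\,\widetilde W(Z(X_1),\dots,Z(X_k))\le\widetilde W(Z_0,\dots,Z_0)+C\sum_j\E|D_j|^3,
\]
where $C$ depends only on $k,t,\zeta$. The first term on the right is at most $w+\eps/2$.

For the second term, write $D_j=T_{\sqrt\rho}E_j$ with $E_j=\sum_{\max S=j}\rho^{|S|/2}\hat F(S)\chi_S$. Then $\|E_j\|_2^2\le I_j(F)\le\tau$ and $\sum_j\|E_j\|_2^2\le1$. Choose $q\in(2,3]$ for which hypercontractivity holds with parameter $\sqrt\rho$. Since $|D_j|\le1$,
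\[
\sum_j\E|D_j|^3\le\sum_j\E|D_j|^q\le\sum_j\|E_j\|_2^q\le\tau^{q/2-1}.
\]
It suffices to take $\tau$ with $C\tau^{q/2-1}\le\eps/2$.
\end{proof}

\step{(A) Constructing the template.}
A template is a list of $k$-tuples over a set $\Lambda$ of types. Repetitions are allowed, both in the list and inside a tuple.

\begin{Lemma}\label{template}
Let $0<\eps<1$. For sufficiently small $\eta$, a UG instance can be turned in polynomial time into a template with these properties.
\begin{description}
\item[(a)] For a yes-instance, there is $A\subseteq\Lambda$ such that at least a fraction $1-\eps$ of the tuples have exactly one entry in $A$.
\item[(b)] For a no-instance and every $p:\Lambda\to[0,1]$, the average of $W(p(\ell_1),\dots,p(\ell_k))$ over the tuples $(\ell_1,\dots,\ell_k)$ is at most $w+\eps$.
\end{description}
\end{Lemma}

\begin{proof}
Fix a rational $0<\gamma\le\eps/(2k)$ and put $\rho=1-\gamma$. Let $\tau$ be given by Lemma~\ref{lowinf} for $\eps/2$ and $\rho$. Put $\Lambda=V\times\{0,1\}^R$, and draw a tuple as follows.
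\begin{enumerate}
\item Choose $u\in U$ uniformly, and choose $k$ independent uniform edges $e_i=(u,v_i)$ at $u$.
\item Draw $X_1,\dots,X_k$ as above. Obtain $X_i'$ from $X_i$ by resampling each bit independently with probability $\gamma$.
\item Output the types $\ell_i=(v_i,X_i'\circ\pi_{e_i})$, where $(x\circ\pi)_b=x_{\pi(b)}$.
\end{enumerate}
The nodes of $U$ have equal degrees, and $k,R,\gamma$ are constants. So this distribution is the uniform distribution on a list of polynomial length, which we take as the template.

{\bf (a)} Let $\alpha$ satisfy a fraction $1-\eta$ of the edges, and put $A=\{(v,y):y_{\alpha(v)}=1\}$. With probability at least $1-k\eta-k\gamma$, all the $e_i$ are satisfied and no bit in column $\alpha(u)$ is resampled. In that case $\ell_i\in A$ if and only if $X_{i,\alpha(u)}=1$, which happens for exactly one $i$. It suffices that $\eta\le\eps/(2k)$.

{\bf (b)} Write $p_v(y)=p(v,y)$, and let $F_u(x)$ be the average of $p_v(x\circ\pi_e)$ over the edges $e=(u,v)$ at $u$. Given $u$ and $X_1,\dots,X_k$, the types $\ell_i$ are independent, and $p(\ell_i)$ has mean $T_\rho F_u(X_i)$. Jensen's inequality, applied to one variable at a time, gives
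\begin{equation}\label{jensen}
\E\,W(p(\ell_1),\dots,p(\ell_k))\le\E_u\E_X\,W(T_\rho F_u(X_1),\dots,T_\rho F_u(X_k)).
\end{equation}

Call $u$ {\em influential} if $I_j(F_u)>\tau$ for some $j$, and label it with such a $j$. By convexity, $\E_{e=(u,v)}I_{\pi_e^{-1}(j)}(p_v)>\tau$. So at least a fraction $\tau/2$ of the edges at $u$ have $I_{\pi_e^{-1}(j)}(p_v)\ge\tau/2$. Each $v$ has at most $2/(\gamma\tau)$ labels $b$ with $I_b(p_v)\ge\tau/2$. Give $v$ a uniformly random one of them, if there is any. In expectation this satisfies at least a fraction $\gamma\tau^2/4$ of the edges at each influential node.

In a no-instance, the fraction of influential nodes is therefore at most $4\eta/(\gamma\tau^2)$. By Lemma~\ref{lowinf}, the right side of \eqref{jensen} is at most $w+\eps/2+4\eta(1+kt)/(\gamma\tau^2)$. This is at most $w+\eps$ for small $\eta$.
\end{proof}

\step{(B) Constructing the set system.}
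Let $N$ be a large constant. Discard the types that do not occur in the template. If type $\ell$ occurs $d_\ell$ times, put $M_\ell=Nd_\ell$, and let $n=\sum_\ell M_\ell$.
\begin{itemize}
\item For each tuple $(\ell_1,\dots,\ell_k)$ of the list, create $kN$ {\em elements}. Each has $k$ {\em slots}, of types $\ell_1,\dots,\ell_k$.
\item For each type $\ell$, create $M_\ell$ {\em sets} of type $\ell$. Each has $k$ {\em ports} of type $\ell$.
\item Independently for each $\ell$, match the $kM_\ell$ ports of type $\ell$ to the $kM_\ell$ slots of type $\ell$ uniformly at random.
\end{itemize}
The result is a $k$-regular bipartite multigraph $\Gamma$ between $n$ sets and $n$ elements. A set contains the elements adjacent to it. A family of sets {\em occupies} the slots matched to its ports. It is a {\em packing} if no element has two occupied slots.

We write $o(n)$ for a quantity bounded by $\kappa(N)n$, where $\kappa(N)\to0$ as $N\to\infty$, uniformly over all templates. Since every $M_\ell\ge N$, we have
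\[
\prod_\ell(kM_\ell+2)^{O(1)}=e^{o(n)} .
\]

Call a set {\em bad} if it lies on a cycle of $\Gamma$ of length at most $6$, counting a double edge as a cycle. Call it {\em good} otherwise. Expose the neighborhood of radius $3$ of a given set, one edge at a time. There are $O(1)$ steps. Each step chooses uniformly among at least $N-O(1)$ positions, of which $O(1)$ belong to nodes already seen. So the set is bad with probability $O(1/N)$. By Markov's inequality, the number $B$ of bad sets is $o(n)$ with probability at least $0.9$.

For a yes-instance, take all sets whose type is in $A$. At least $(1-\eps)n$ elements have exactly one occupied slot, so we have taken at least $(1-\eps)n/k$ sets. Remove the bad sets, and the at most $k\eps n$ sets that meet one of the other elements. For large $N$, with probability at least $0.9$, this leaves
\begin{equation}\label{yes}
\text{a packing of }(1-O(\eps))\,n/k\text{ good sets.}
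\end{equation}

\step{(C) Counting packings.}

\begin{Lemma}\label{count}
For a no-instance, the expected number of packings with $s$ sets is at most
\[
e^{o(n)}\,t^{-ks}(w+\eps)^n .
\]
\end{Lemma}

\begin{proof}
The {\em profile} of a family records the fraction $p_\ell$ of the sets of each type $\ell$ that it contains. There are $e^{o(n)}$ profiles. Fix one with $\sum_\ell p_\ell M_\ell=s$, and put $K=\sum_\ell M_\ell H(p_\ell)$. By \eqref{binom}, at most $e^K$ families have this profile.

A {\em pattern} is a collection of slots that contains exactly a fraction $p_\ell$ of the slots of each type $\ell$. It is {\em valid} if it contains at most one slot of each element. The slots occupied by a fixed family form a uniformly random pattern, and the family is a packing exactly when this pattern is valid. By \eqref{binom}, there are at least $e^{kK-o(n)}$ patterns.

To count the valid ones, give a slot of type $\ell$ the weight $tp_\ell^c$ if it is chosen and $(1-p_\ell)^c$ if it is not. The weight of a collection is the product over all slots. Every pattern has weight $t^{ks}e^{-ckK}=t^{ks}e^{-(k-1)K}$. The total weight of all collections with at most one slot of each element is
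\[
\prod_{\text{elements}}W(p_{\ell_1},\dots,p_{\ell_k})\le(w+\eps)^n,
\]
by the AM--GM inequality and Lemma~\ref{template}(b). So there are at most $t^{-ks}e^{(k-1)K}(w+\eps)^n$ valid patterns. The expected number of packings with this profile is at most
\[
e^K\cdot\frac{t^{-ks}e^{(k-1)K}(w+\eps)^n}{e^{kK-o(n)}}=e^{o(n)}\,t^{-ks}(w+\eps)^n. \qedhere
\]
\end{proof}

\step{(D) Discounting packings that admit exchanges.}
For the rest of this section $k=3$. Given a packing $P$, call an uncovered element a {\em hole}. An unoccupied slot, and the port matched to it, are {\em free} if the slot belongs to a hole and {\em blocked} otherwise. If a set outside $P$ has exactly two free ports, call its third port a {\em pointer}.

Let $n_2$ and $n_3$ be the numbers of sets with exactly two and exactly three free ports. Let $b$ be the number of elements that receive two pointers. Define
\[
\omega(P)=2^{-n_2}\,(4/3)^{b}\,100^{-n_3}.
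\]
The next lemma shows that a large packing forces a large total weight. The lemma after it shows that the expected weight of a packing is small.

\begin{Lemma}\label{ties}
Let $\nu$ be the largest size of a packing of good sets. For every outcome of the construction, the packings of size $\nu$ have total weight $\sum_P\omega(P)\ge200^{-B}$.
\end{Lemma}

\begin{proof}
Let $P$ be a packing of $\nu$ good sets. No good set has three free ports, since it could be added to $P$. Thus $n_3\le B$.

For $S\in P$, let $Q(S)$ consist of the good sets with a pointer at an element of $S$. Each of them can replace $S$ in $P$. Suppose two of them point at different elements of $S$. They share no hole, since otherwise $S$ would lie on a $6$-cycle of $\Gamma$. So together they could replace $S$, which contradicts maximality. Hence all members of $Q(S)$ point at the same element, and $|Q(S)|\le2$.

For $|Q(S)|=0,1,2$, the number $1/(1+|Q(S)|)$ equals $1$, $\frac12$ and $\frac14\cdot\frac43$. At most $B$ pointers belong to bad sets, so
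\begin{equation}\label{cw}
\omega(P)\ge200^{-B}\prod_{S\in P}\frac1{1+|Q(S)|}.
\end{equation}

Now give the good sets independent uniform priorities in $[0,1]$. Say that $P$ {\em wins} if every $S\in P$ has a higher priority than all members of $Q(S)$. The groups $\{S\}\cup Q(S)$ are disjoint, so $P$ wins with probability equal to the product in \eqref{cw}. Almost surely some $P$ wins, namely one of largest total priority. So these products sum to at least $1$.
\end{proof}

\begin{Lemma}\label{weight}
Fix a family $P$ of $(1-\delta)n/3$ sets, and condition on it occupying a given valid pattern. Then
\[
\E\,\omega(P)\le\exp\Big(-n\Big[0.23\,\delta-0.00925\,\frac{2+\delta}3\Big]+o(n)\Big).
\]
\end{Lemma}

\begin{proof}
The pattern determines which slots are free and which are blocked. Let $m_\ell$ be the number of sets of type $\ell$ outside $P$; we ignore types with $m_\ell=0$. The $3m_\ell$ ports of these sets are matched uniformly to the unoccupied slots of type $\ell$, independently for different types. Let $h_\ell$ be the fraction of those slots that are free. There are $\delta n$ holes, so
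\begin{equation}\label{sums}
\sum_\ell m_\ell=\frac{2+\delta}3\,n,\qquad\sum_\ell m_\ell h_\ell=\delta n .
\end{equation}

First expose only which ports are free. This determines the contributions $n_{2,\ell}$ and $n_{3,\ell}$ of each type to $n_2$ and $n_3$. It also determines the fraction $\theta_\ell$ of the blocked ports of type $\ell$ that are pointers, taken as $0$ if there are no blocked ports. Thus $n_{2,\ell}=3m_\ell(1-h_\ell)\theta_\ell$.

Given this information, the pointers of type $\ell$ land on a uniformly random subset, of density $\theta_\ell$, of the blocked slots of type $\ell$. Every covered element has two blocked slots, say of types $\ell$ and $\ell'$. If slots received pointers independently, this element would contribute the factor
\[
1+\theta_\ell\theta_{\ell'}/3\le\exp\big((\theta_\ell^2+\theta_{\ell'}^2)/6\big)
\]
to the mean of $(4/3)^b$. By the comparison principle, the conditional mean of $(4/3)^b$ is therefore at most $\exp(\sum_\ell n_{2,\ell}\theta_\ell/6+o(n))$. It follows that
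\[
\E\,\omega(P)\le e^{o(n)}\prod_\ell\E\,Y_\ell,
\qquad\text{where}\quad
Y_\ell=\big(e^{\theta_\ell/6}/2\big)^{n_{2,\ell}}\,100^{-n_{3,\ell}} .
\]
Put $g(h)=0.23h-0.00925$. By \eqref{sums}, it is enough to show that $\E Y_\ell\le(3m_\ell+2)e^{-m_\ell g(h_\ell)}$. We drop the index $\ell$ and split the outcomes into two classes.

{\em Outcomes with $\theta\le1/10$.} Here $Y\le0.51^{n_2}\,0.01^{n_3}$, because $e^{1/60}<1.02$. The free ports form a uniformly random subset of density $h$. By the comparison principle, these outcomes contribute at most $(3m+1)(1-f(h))^m$ to $\E Y$, where
\[
f(h)=0.49\cdot3h^2(1-h)+0.99h^3=1.47h^2-0.48h^3 .
\]
The function $f$ is convex on $[0,1]$. Its tangent at $h=0.0815$ has slope $0.23004\ldots$ and intercept $-0.009244\ldots$, so $f\ge g$ on $[0,1]$. The contribution is thus at most $(3m+1)e^{-mg(h)}$.

{\em Outcomes with $\theta>1/10$.} Since $\log2-1/6>1/2$ and $\log100>1$, we have $Y\le e^{-(n_2+2n_3)/2}$. Also $n_2\ge0.3m(1-h)$, and counting free ports gives $3hm\le m+n_2+2n_3$. Hence
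\[
\frac{n_2+2n_3}{2m}\ge\max\Big\{0.15(1-h),\ \frac{3h-1}2\Big\}\ge g(h).
\]
For the last inequality, use the first entry when $h\le0.4$ and the second when $h\ge0.4$. These outcomes contribute at most $e^{-mg(h)}$.
\end{proof}

\begin{proof}[{\bf Completing the proof of Theorem~\ref{main}}]
Take $t=9.5$ and $r=0.7716$. Then $r+19r^3<9.49992$ and $r(1+r^3)>1.12606$, so Lemma~\ref{wmax} gives $w\le9.5/1.12606$. Apply Lemma~\ref{template} with $\eps\le10^{-5}$, and build the set system.

The output graph has the $n$ elements as nodes, and a triangle on each good set. Any other triangle in this graph would put a good set on a cycle of length $4$ or $6$ in $\Gamma$. So the triangles are exactly the good sets, and the optimum of TP is $\nu$. Every edge lies in one triangle, and every degree is at most $6$. For a yes-instance, \eqref{yes} gives $\nu\ge(1-O(\eps))n/3$ with probability at least $0.9$.

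Consider a no-instance. By Lemmas~\ref{count} and~\ref{weight}, the expected total weight of the packings with $(1-\delta)n/3$ sets is at most $\exp(n(\Phi(\delta)+\eps)+o(n))$, where
\[
\Phi(\delta)=\delta\log9.5-\log1.12606-0.23\,\delta+0.00925\,\frac{2+\delta}3 .
\]
This function is increasing, and
\[
\Phi(1/18)<0.125072-0.118724-0.012777+0.006338<-9\cdot10^{-5}.
\]
So, for large $N$, the packings with at least $17n/54$ sets have expected total weight at most $\exp(-7\cdot10^{-5}n)$.

For large $N$ we also have $B\le10^{-6}n$ with probability at least $0.9$. If this holds and $\nu\ge17n/54$, then by Lemma~\ref{ties} that total weight is at least $\exp(-10^{-5}n)$. By Markov's inequality,
\[
\Pr[\nu\ge17n/54]\le0.1+\exp(-6\cdot10^{-5}n).
\]
As $n\ge N$, this is less than $1/3$ for large $N$. Rescaling $\eps$ finishes the proof.
\end{proof}

\section{Inapproximability of $k$-DM for $3\le k\le6$}\label{sec-kdm}

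\begin{Theorem}\label{kdm}
Assume RP$\ne$NP. By the Unique Games Theorem, for $k=3,4,5,6$ the problem $k$-DM is inapproximable within $19/18-\eps$, $9/8-\eps$, $6/5-\eps$ and $9/7-\eps$, respectively. This holds even if every element lies in at most $k$ sets.
\end{Theorem}

\begin{proof}
In step (B), divide the $kN$ elements of each tuple equally among $k$ parts. Each part then has $M_\ell$ slots of type $\ell$. Match the $j$-th ports of the sets of type $\ell$ to these slots in part $j$, uniformly and independently for all $j$ and $\ell$. The good sets form an instance of $k$-DM.

The proof of \eqref{yes} is unchanged. In Lemma~\ref{count}, a pattern now contains a fraction $p_\ell$ of the slots of type $\ell$ in each part. The number of patterns is $\prod_\ell\binom{M_\ell}{p_\ell M_\ell}^k\ge e^{kK-o(n)}$, so that proof also applies.

Suppose that $w<t^{1-\delta}$. For small $\eps$ and large $N$, Lemma~\ref{count} shows that a no-instance has a packing of $(1-\delta)n/k$ or more sets with probability less than $1/3$. This gives a gap arbitrarily close to $1/(1-\delta)$. By Lemma~\ref{wmax}, it suffices to find $t$ and $r$ with $r+(k-1)tr^k\le t$ and $r(1+r^k)^{k-2}>t^\delta$. The following values work.
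\[
\begin{array}{c|c|c|c|c|c|c}
k&\delta&t&r&r+(k-1)tr^k&r(1+r^k)^{k-2}&t^\delta\\\hline
3&1/19&10&0.7727&<9.9998&>1.1291&<1.1289\\
4&1/9&5&0.73&<4.9898&>1.2034&<1.1959\\
5&1/6&3&0.717&<2.9910&>1.2067&<1.2010\\
6&2/9&2.5&0.722&<2.4927&>1.2265&<1.2259
\end{array}
\]
\end{proof}

\section{Inapproximability of $3$-DM and Triangle Packing from $3$-LIN-$2$}

The next theorem does not use Unique Games. It improves the constant $76/75$ under the same hypothesis, and from the same starting problem, as~\cite{A09}.

\begin{Theorem}\label{lin}
Assume RP$\ne$NP. For every $\eps>0$,
\begin{description}
\item[(a)] $3$-DM is $(52/49-\eps)$-inapproximable, and
\item[(b)] TP is $(52/51-\eps)$-inapproximable.
\end{description}
\end{Theorem}

\begin{proof}
{\bf (a)} Start with an instance from H\aa stad's theorem. Make three copies of each variable, one in each of three classes. Replace every equation by the six equations that assign its variables to the three classes in all possible ways. In the yes case, a fraction $1-\eps$ can still be satisfied.

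Let $\sigma=1$ for an equation with right side $0$, and $\sigma=-1$ otherwise. We claim that in the no case, for all numbers $a_x\in[-1,1]$ attached to the new variables,
\begin{equation}\label{tri}
\E\,\sigma a_xa_ya_z\le9\eps,
\end{equation}
where the mean is over the new equations. The left side is a symmetric trilinear form $T(a^1,a^2,a^3)$ in the vectors of the three classes. The polynomial $P(a)=T(a,a,a)$ is multilinear and odd, and it is at most $2\eps$ at vectors of signs. So $|P|\le2\eps$ on the whole cube. With independent random signs $s_i$,
\[
6\,T(a^1,a^2,a^3)=\E\big[s_1s_2s_3P(s_1a^1+s_2a^2+s_3a^3)\big]\le27\cdot2\eps,
\]
which proves \eqref{tri}.

\step{The construction.}
Make $N$ {\em blocks} for each equation, $m$ blocks in all. A block with variables $x,y,z$ has six {\em halves} $x_0,x_1,y_0,y_1,z_0,z_1$. It has one triple $\{x_i,y_j,z_l\}$ for each satisfying assignment $(i,j,l)$. Any two of these four triples intersect.

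Suppose that $x$ occurs in $M_x$ blocks; we discard unused variables, so $M_x\ge N$. Choose a uniformly random bijection between the $M_x$ halves $x_0$ and the $M_x$ halves $x_1$, and merge each matched pair into one element. Doing this independently for all variables gives an instance of $3$-DM. We use $o(m)$ as we used $o(n)$ in Section~\ref{sec-main}.

In the yes case, take in every satisfied block the triple given by the assignment. Only one kind of half is used for each variable, so these at least $(1-\eps)m$ triples are disjoint.

\step{The count in the no case.}
A {\em selection} takes at most one triple from each block. Every matching is a selection. The profile of a selection records the fractions $p_x$ and $q_x$ of the halves $x_0$ and $x_1$ that it uses. Note that $\beta_x=p_x+q_x\le1$. There are $e^{o(m)}$ profiles. Fix one whose selections have $\beta m$ triples, so that
\[
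\sum_xM_x=3m,\qquad\sum_xM_x\beta_x=3\beta m .
\]

Put $\lambda=49/12$ and $a_x=(p_x-q_x)/\beta_x$, with $a_x=0$ if $\beta_x=0$. Give a half $x_i$ the weight $1+(-1)^ia_x$. Give a triple $\lambda$ times the product of the weights of its halves, and give a selection the product of the weights of its triples. By AM--GM and \eqref{tri}, the total weight of all selections is
\[
\prod_{\text{blocks}}\big(1+4\lambda(1+\sigma a_xa_ya_z)\big)\le\big(1+4\lambda(1+9\eps)\big)^m .
\]
Each selection with our profile has weight
\[
\lambda^{\beta m}\exp\sum_xM_x\Big(p_x\log\frac{2p_x}{\beta_x}+q_x\log\frac{2q_x}{\beta_x}\Big).
\]
It is a matching with probability $\prod_x\binom{(1-q_x)M_x}{p_xM_x}\big/\binom{M_x}{p_xM_x}$. By \eqref{binom}, this probability is at most
\[
e^{o(m)}\exp\sum_xM_x\big((1-p_x)\log(1-p_x)+(1-q_x)\log(1-q_x)-(1-\beta_x)\log(1-\beta_x)\big).
\]
Put $\phi(p)=(1-p)\log(1-p)-p\log p$. Combining the last three displays, the expected number of matchings with this profile is at most
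\[
e^{o(m)}\frac{(1+4\lambda(1+9\eps))^m}{\lambda^{\beta m}}
\exp\sum_xM_x\Big(\phi(p_x)+\phi(q_x)+\beta_x\log\frac{\beta_x}2-(1-\beta_x)\log(1-\beta_x)\Big).
\]

We have $\phi'(p)=-2-\log(p(1-p))$. If $p\ge q$ and $p+q\le1$, then $p(1-p)\ge q(1-q)$. So, for fixed $\beta_x$, the sum $\phi(p_x)+\phi(q_x)$ is largest when $p_x=q_x$. The coefficient of $M_x$ is therefore at most $\psi(\beta_x)$, where
\[
\psi(\beta)=(2-\beta)\log(1-\beta/2)-(1-\beta)\log(1-\beta).
\]
Since $\psi'(\beta)=\log\frac{2-2\beta}{2-\beta}$, the function $\psi$ is concave and decreasing. By Jensen's inequality, the expected number of matchings of size $\beta m$ is at most
\[
\exp\big(m[\log(1+4\lambda)-\beta\log\lambda+3\psi(\beta)+9\eps]+o(m)\big).
\]
The bracket decreases in $\beta$. At $\beta=49/52$ it equals
\[
\frac1{52}\Big(61\log\frac{52}3-49\log\frac{49}{12}-165\log\frac{104}{55}\Big)+9\eps<-0.0008+9\eps .
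\]
For small $\eps$ and large $N$, with probability at least $0.9$ every matching has fewer than $49m/52$ triples. This proves (a).

\medskip\noindent
{\bf (b)} Drawing all four triples of a block as triangles would create four unwanted triangles, so we replace two of the triples by gadgets. After exchanging the names $x_0$ and $x_1$ inside the block if necessary, the triples are $x_0y_0z_0$, $x_0y_1z_1$, $x_1y_0z_1$ and $x_1y_1z_0$. Add six private nodes $u,v,w,u',v',w'$ to the block, and draw the eight triangles
\[
x_1y_0z_1,\quad x_1y_1z_0,\qquad
x_0z_0u,\quad uvw,\quad vwy_0,\qquad
x_0z_1u',\quad u'v'w',\quad v'w'y_1 .
\]
Their edges form no other triangle on these twelve nodes. Each group of three triangles can always contribute its middle triangle. It contributes two triangles only by using both outer ones, which cover the triple that the group replaces.

Merge halves as in (a). If the largest matching in (a) has size $\nu$, then the largest packing of drawn triangles has size $2m+\nu$.

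It remains to account for triangles created by the merging. Form the $6$-regular multigraph on the blocks whose edges are the merged pairs. A triangle that was not drawn uses a node of a block lying on a cycle of length at most $3$ in this multigraph, loops included. By the exposure argument of step (B), with probability at least $0.9$ there are $o(m)$ such blocks. So these triangles add $o(m)$ to any packing.

The optimum is thus at least $(3-\eps)m$ in the yes case. With probability at least $0.8$, it is at most $(153/52)m+o(m)$ in the no case. The ratio tends to $156/153=52/51$.
\end{proof}

\section{Inapproximability of $2$-ALLELE and $4$-ALLELE for $a=3$}

\begin{Theorem}\label{sib}
Assume RP$\ne$NP. By the Unique Games Theorem, both sibling problems are $(37/36-\eps)$-inapproximable, even with $a=3$ and $O(n^2)$ loci.
\end{Theorem}

\begin{proof}
Take a graph from Theorem~\ref{main}, and regard its nodes as individuals. Following a labeling used in~\cite{A09}, create a locus for each non-adjacent pair of nodes. At this locus the two nodes get labels $1$ and $2$, and all other nodes get label $0$. Encode label $i$ by the allele pair $(i,i)$ for $2$-ALLELE, and by $(i,i+3)$ for $4$-ALLELE.

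In both problems, a group is feasible exactly when it shows at most two labels at every locus. So every pair is feasible, and a larger group is feasible exactly when it is a clique. The graph has no clique on four nodes, since every edge lies in one triangle. Hence $a=3$.

Subsets of feasible groups are feasible, so we may assume that a cover is a partition. If the largest triangle packing has size $\nu$, the smallest cover has $\nu+\lceil(n-3\nu)/2\rceil=\lceil(n-\nu)/2\rceil$ groups. This is at most $(2+\eps)n/6+1$ in the yes case, and more than $37n/108$ in the no case.
\end{proof}

\section{Conclusion and Open Problems}

Counting solutions in a random instance gives considerably larger gaps for these problems than enforcing consistency with amplifiers. The best ratio for TP now lies between $18/17$ and $4/3$, and we do not know its value. Two narrower questions also remain. Can $18/17$ be obtained without the Unique Games Theorem? Can the reductions be made deterministic, so that the bounds hold assuming only P$\ne$NP?

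\begin{thebibliography}{99}\small
\bibitem{A09} M. Ashley, T. Berger-Wolf, P. Berman, W. Chaovalitwongse, B. DasGupta and M.-Y. Kao. On approximating four covering and packing problems. {\em J. Comput. Syst. Sci.} 75, 2009. arXiv:1102.1006.
\bibitem{BK99} P. Berman and M. Karpinski. On some tighter inapproximability results. {\em ICALP}, 1999.
\bibitem{B26} R.-D. Buhai, S. Ghoshal, N. Huang, P. Kothari, E. Lee, K. Makarychev and Y. Makarychev. Optimal algorithms and hardness for Max-Cut in bounded degree graphs. arXiv:2610.27216, 2026.
\bibitem{CC06} M. Chleb\'{\i}k and J. Chleb\'{\i}kov\'a. Complexity of approximating bounded variants of optimization problems. {\em Theoret. Comput. Sci.} 354, 2006.
\bibitem{CFMR} C. Cooper, A. Frieze, M. Molloy and B. Reed. Perfect matchings in random $r$-regular, $s$-uniform hypergraphs. {\em Combin. Probab. Comput.} 5, 1996.
\bibitem{C13} M. Cygan. Improved approximation for 3-dimensional matching via bounded pathwidth local search. {\em FOCS}, 2013.
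\bibitem{DMN} A. De, E. Mossel and J. Neeman. Majority is Stablest: discrete and SoS. {\em STOC}, 2013. arXiv:1211.1001.
\bibitem{FY14} M. F\"urer and H. Yu. Approximating the $k$-set packing problem by local improvements. {\em ISCO}, 2014.
\bibitem{HM26} M. Hajiaghayi and D. Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
\bibitem{H01} J. H\aa stad. Some optimal inapproximability results. {\em J. ACM} 48, 2001.
\bibitem{HSS} E. Hazan, S. Safra and O. Schwartz. On the complexity of approximating $k$-dimensional matching. {\em APPROX}, 2003. See also {\em Comput. Complexity} 15, 2006.
\bibitem{Hu26} M. Hu, J. Ma, J. Wu, A. Zhang and Y. Chen. Almost tight bound for weighted $k$-set packing. arXiv:2612.06893, 2026.
\bibitem{K02} S. Khot. On the power of unique 2-prover 1-round games. {\em STOC}, 2002.
\bibitem{KKMO} S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? {\em SIAM J. Comput.} 37, 2007.
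\bibitem{L14} M. Ledoux. Remarks on Gaussian noise stability, Brascamp--Lieb and Slepian inequalities. {\em Geometric Aspects of Functional Analysis}, Springer, 2014.
\bibitem{LST25} E. Lee, O. Svensson and T. Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. {\em STOC}, 2025. arXiv:2409.17831.
\bibitem{M87} B. D. McKay. Independent sets in regular graphs of high girth. {\em Ars Combin.} 23A, 1987.
\bibitem{OD14} R. O'Donnell. {\em Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{O26} OpenAI. The Unique Games Theorem. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{T01} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. {\em STOC}, 2001.
\end{thebibliography}

\end{document}
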